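\documentclass[notitlepage,a4paper,10pt,tightenlines,twocolumn,prl,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{physics,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Certifying the Topology of Quantum Networks:\\ Optimal Scaling without Prior Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The users of a quantum network need to know which groups of nodes share entanglement.
Fidelity tests can decide between a few proposed topologies, but an $N$-qubit network has exponentially many.
Here, we show that no proposals are needed.
For an arbitrary $N$-qubit state, our scheme finds every subset of qubits whose Greenberger-Horne-Zeilinger fidelity is at least $1/2+\eps$, and it certifies that each reported subset is genuinely multipartite entangled.
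It uses nonadaptive single-qubit measurements, polynomial classical time, and $O(\eps^{-2}[\min\{N,\log(N/\eps)\}+\log(1/\delta)])$ copies at error probability $\delta$.
This number of copies is optimal in all three parameters, even if collective measurements are allowed.
As a consequence, the topology of a network can be identified among all partitions from logarithmically many copies, for noisy and classically correlated sources of any size and any fixed fidelity above $1/2$.
The proof also yields a monogamy relation for the fidelities of overlapping subsets.
\end{abstract}

\maketitle

{\it Introduction.---}
Quantum networks are built to supply distant users with entanglement \cite{Kimble2008,Wehner2018}.
Several of their applications, such as conference key agreement \cite{Murta2020} and clock synchronization \cite{Komar2014}, consume Greenberger-Horne-Zeilinger (GHZ) states.
Links can fail and providers can misreport what they deliver, so the users should be able to find out for themselves which groups share such a state.
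Since events involving many nodes are rare, they should need as few copies of the network state as possible.

Weinbrenner \emph{et al.}~\cite{Weinbrenner2024} treated this certification of the topology as a test of multiple hypotheses.
Extending Ref.~\cite{Guehne2007}, they showed that $N+1$ local settings determine the GHZ fidelities of all subsets of $N$ qubits, whatever the noise.
Their test uses a number of copies linear in $N$.
It also needs a list of candidate topologies, and, as they point out, the complete list is exponentially long.
Choosing the settings at random \cite{Flammia2011,Huang2020} saves copies for a short list.
For all subsets, however, the union bound still requires of order $N$ copies, and the evaluation takes exponential time.

Other approaches need no list but restrict the state.
Entropies and few-body correlations reveal the topology if the sources are independent \cite{Yang2022,Chen2023,Wei2025}, but they do not certify the entanglement of large GHZ states.
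For pure states, joint measurements on several copies can locate the tensor factors \cite{Bouland2024,Liu2026}, and a logarithmic copy complexity was recently obtained for the topology of certain tree tensor networks \cite{Cohen2026}.

In this paper, we remove the list without restricting the state.
With the measurement settings of Ref.~\cite{Weinbrenner2024}, we find and certify all subsets whose GHZ fidelity exceeds $1/2$ by a fixed margin, using $O(\log N)$ copies and polynomial time.
Both resources are exponentially smaller than in the exhaustive test.
We then prove that no measurement strategy can save more than a constant factor in the number of copies.

{\it Statement of the problem.---}
We begin with an example.
For a set $I$ of at least two qubits, let
\begin{equation}
\ket{\GHZ_I}=\frac{1}{\sqrt2}\big(\ket{0}^{\otimes |I|}+\ket{1}^{\otimes |I|}\big).
\end{equation}
Write $G_I$ for its projector and $\Delta_I$ for the equal mixture of $\ket{0}^{\otimes|I|}$ and $\ket{1}^{\otimes|I|}$.
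Divide $N$ qubits into four equal groups $A,B,C,D$ and consider
\begin{equation}\label{eq:example}
\begin{split}
\varrho&=\tfrac12\, G_{AB}\otimes G_{CD}+\tfrac12\,\Delta_{AC}\otimes\Delta_{BD},\\
\varrho'&=\tfrac12\, G_{AC}\otimes G_{BD}+\tfrac12\,\Delta_{AB}\otimes\Delta_{CD}.
\end{split}
\end{equation}
The first state comes from sources on $AB$ and $CD$ with classically correlated noise, and the second from sources on $AC$ and $BD$.
Each source has fidelity $5/8$.
Yet the two states have the same marginals on any set of fewer than $N/2$ qubits.
Few-body correlations therefore cannot determine the topology, even if all sources work.

In general, the parties receive independent copies of an unknown state $\varrho$ of the qubits $[N]=\{1,\dots,N\}$.
Each subset $I$ with $|I|\ge2$ has a fidelity $F_I=\Tr(G_I\varrho_I)$, where $\varrho_I$ is the reduced state.
If $F_I>1/2$, then $\varrho_I$ is genuinely multipartite entangled \cite{Guehne2009}.
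We fix a margin $0<\eps\le1/2$ and call $I$ \emph{heavy} if $F_I\ge1/2+\eps$.
The task is to output a list $\LL$ such that
\begin{equation}\label{eq:task}
\{I: F_I\ge\tfrac12+\eps\}\subseteq\LL\subseteq\{I:F_I>\tfrac12\}
\end{equation}
with probability at least $1-\delta$, for every $\varrho$.
The threshold $1/2$ cannot be lowered, since the product state $\ket{0}^{\otimes N}$ has $F_I=1/2$ for all $I$.

{\it Simultaneous search and certification.---}
We use the settings $\sigma_z^{\otimes N}$ and $\mathcal{M}_k^{\otimes N}$ of Refs.~\cite{Guehne2007,Weinbrenner2024}, where
\begin{equation}
\mathcal{M}_k=\cos(k\pi/N)\,\sigma_x+\sin(k\pi/N)\,\sigma_y
\end{equation}
and $k=0,\dots,N-1$.
The scheme has two stages, and all settings can be drawn in advance.

In the \emph{search stage}, the parties measure $\sigma_z^{\otimes N}$ on $n$ copies and obtain bit strings $z^{(1)},\dots,z^{(n)}$.
A \emph{run} with root $i\in[N]$ is the following classical procedure.
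\begin{enumerate}
\item Draw $t_0$ uniformly from $\{0,\dots,n\}$ and set $T=[N]$.
\item For $t=t_0+1,\dots,n$, toss a coin with success probability $\eps/2$.
On success, delete from $T$ all qubits $j$ with $z^{(t)}_j\neq z^{(t)}_i$.
\end{enumerate}
Every set of at least two qubits that occurs as $T$ becomes a candidate.
For each root, $R$ independent runs are performed on the same data, where $R$ is polynomially large.

In the \emph{certification stage}, the parties measure $m$ further copies in random settings and estimate the fidelities of all candidates (see Appendix~A).
A candidate enters $\LL$ if its estimate exceeds $(1+\eps)/2$.

Intersecting random observations is a method of Shah and Meinshausen for finding patterns in binary data \cite{Shah2014}.
Repeating a shrinking process that rarely succeeds is familiar from Karger's minimum cut algorithm \cite{Karger1993}.
For general classical data, such a search need not single out a given set.
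Our main observation is that quantum coherence forces it to do so.

To see the idea, let $i\in I$ and suppose that $T$ consists of $I$ and $u$ superfluous qubits.
The outcomes that do not delete a part of $I$ are those which are constant on $I$.
They come in pairs $z,\bar z$ that differ by flipping all bits in $I$.
If $z$ leaves $u'$ superfluous qubits, then $\bar z$ leaves exactly the other $u-u'$.
With $p$ denoting the outcome distribution, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:idea}
\frac{p(z)}{u'}+\frac{p(\bar z)}{u-u'}\ge\frac{\big(\sqrt{p(z)}+\sqrt{p(\bar z)}\big)^2}{u}.
\end{equation}
By positivity of $\varrho$, the numerators on the right sum to at least $2F_I$.
So the quantity $1/u$, counted as zero once a qubit of $I$ is lost, grows on average by a factor of at least $2F_I$ in each deletion step.
This factor exceeds one exactly when the fidelity certifies entanglement.
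As $1/u$ starts above $1/N$ and stays bounded until $u=0$, an inverse polynomial fraction of the runs should arrive at $T=I$.

Appendices~B and C turn this into a proof and show that one small data set serves all runs and all heavy sets.
The result is that the task in Eq.~\eqref{eq:task} is solved with
\begin{equation}\label{eq:main}
O\!\left(\frac{\min\{N,\log(N/\eps)\}+\log(1/\delta)}{\eps^2}\right)
\end{equation}
copies, in a time polynomial in $N$, $1/\eps$ and $\log(1/\delta)$ (Theorem~\ref{thm:main}).
The minimum equals $N$ only for exponentially small $\eps$, where the search can be skipped.
The fidelities of all reported sets are obtained to within $\eps/2$.

The same pairing of outcomes limits how GHZ states can be shared.
If the sets $I_1,\dots,I_K$ have a qubit in common and none contains another, then
\begin{equation}\label{eq:monogamy}
\sum_{k=1}^K(2F_{I_k}-1)\le1 .
\end{equation}
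For pairs of qubits, this is the tight bound known from optimal cloning \cite{Kay2009}.
We prove it for sets of all sizes and deduce that no state has more than $N/\eps^2$ heavy sets.

{\it Identification of the topology and optimality.---}
A topology is a partition $P$ of $[N]$ into the sets of qubits coming from one source.
We call $\varrho$ \emph{compatible} with $P$ if it is a mixture of states that factorize over the blocks of $P$.
This allows for arbitrary noise within each source and arbitrary classical correlations between sources.
Let $\hat P$ be the partition obtained by merging overlapping members of $\LL$, with all remaining qubits left as single blocks.

Equation~\eqref{eq:task} has two consequences (Corollary~\ref{cor:topology}).
First, every topology that splits a block of $\hat P$ is ruled out.
This needs no assumption on the state, and the error probability $\delta$ covers all partitions at once.
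Second, if $\varrho$ is compatible with $P$ and each source of two or more qubits has fidelity at least $1/2+\eps$, then $\hat P=P$.
This includes the states in Eq.~\eqref{eq:example} with unknown groups $A,B,C,D$.

The required fidelity is also lower than before.
The hypotheses of Ref.~\cite{Weinbrenner2024} demand $F_I-F_J>1/2$ for the competing supersets $J$ of each block $I$.
If all topologies compete, $J$ may consist of $I$ and one independent, maximally mixed qubit.
Then $F_J\ge F_I/4$, so that test needs $F_I>2/3$.

Finally, Eq.~\eqref{eq:main} is optimal.
In Appendix~D we show that, for $N\ge4$ and $\delta\le1/16$, any procedure achieving Eq.~\eqref{eq:task} needs this many copies up to a constant factor.
This holds even if it measures all qubits of all copies jointly.
If only the partition is requested, $\Omega(\eps^{-2}\log(N/\delta))$ copies are still necessary, already for independent two-qubit sources.
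The scheme is thus optimal for this problem too, as long as $1/\eps$ is at most polynomial in $N$.

{\it Discussion.---}
We have determined the number of copies needed to find and certify the GHZ states in an arbitrary network state, and we have attained it with local measurements and efficient postprocessing.
Appendix~E extends the scheme to GHZ states with unknown phases and bit flips.
The gain is in the scaling.
We have not optimized the constants, and for a handful of qubits it is simpler to test all subsets.
As in the main scheme of Ref.~\cite{Weinbrenner2024}, the measurements are trusted, and entanglement that is invisible to GHZ fidelities is not excluded.
It remains open whether a comparable search exists for general graph states, for unknown local reference frames, or for untrusted devices.

\begin{thebibliography}{99}
\bibitem{Kimble2008} H.~J. Kimble, The quantum internet, Nature \textbf{453}, 1023 (2008).
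\bibitem{Wehner2018} S.~Wehner, D.~Elkouss, and R.~Hanson, Quantum internet: A vision for the road ahead, Science \textbf{362}, eaam9288 (2018).
\bibitem{Murta2020} G.~Murta, F.~Grasselli, H.~Kampermann, and D.~Bru{\ss}, Quantum conference key agreement: A review, Adv. Quantum Technol. \textbf{3}, 2000025 (2020).
\bibitem{Komar2014} P.~K\'om\'ar \emph{et al.}, A quantum network of clocks, Nat. Phys. \textbf{10}, 582 (2014).
\bibitem{Weinbrenner2024} L.~T. Weinbrenner, N.~Prasannan, K.~Hansenne, S.~Denker, J.~Sperling, B.~Brecht, C.~Silberhorn, and O.~G\"uhne, Certifying the topology of quantum networks: Theory and experiment, Phys. Rev. Lett. \textbf{132}, 240802 (2024), arXiv:2309.12907.
\bibitem{Guehne2007} O.~G\"uhne, C.-Y. Lu, W.-B. Gao, and J.-W. Pan, Toolbox for entanglement detection and fidelity estimation, Phys. Rev. A \textbf{76}, 030305 (2007).
\bibitem{Flammia2011} S.~T. Flammia and Y.-K. Liu, Direct fidelity estimation from few Pauli measurements, Phys. Rev. Lett. \textbf{106}, 230501 (2011).
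\bibitem{Huang2020} H.-Y. Huang, R.~Kueng, and J.~Preskill, Predicting many properties of a quantum system from very few measurements, Nat. Phys. \textbf{16}, 1050 (2020).
\bibitem{Yang2022} X.~Yang, Y.-H. Yang, and M.-X. Luo, Strong entanglement distribution of quantum networks, Phys. Rev. Res. \textbf{4}, 013153 (2022).
\bibitem{Chen2023} D.~T. Chen, B.~Doolittle, J.~M. Larson, Z.~H. Saleem, and E.~Chitambar, Inferring quantum network topology using local measurements, arXiv:2212.07987.
\bibitem{Wei2025} J.-H. Wei, X.-Y. Xu, S.-M. Hu, N.-Y. Yang, L.~Li, N.-L. Liu, and K.~Chen, Error-mitigated inference of quantum network topology, arXiv:2507.09867.
\bibitem{Bouland2024} A.~Bouland, T.~Giurgica-Tiron, and J.~Wright, The state hidden subgroup problem and an efficient algorithm for locating unentanglement, arXiv:2410.12706.
\bibitem{Liu2026} Y.~Liu, J.~Carrasco, J.~Eisert, and A.~Bellante, The power of oracle access: Optimal sample and query complexity of the abelian state hidden subgroup problem, arXiv:2609.35656.
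\bibitem{Cohen2026} O.~I. Cohen, Learning the topology of tree tensor networks with optimal copy complexity, arXiv:2611.38807.
\bibitem{Guehne2009} O.~G\"uhne and G.~T\'oth, Entanglement detection, Phys. Rep. \textbf{474}, 1 (2009).
\bibitem{Shah2014} R.~D. Shah and N.~Meinshausen, Random intersection trees, J. Mach. Learn. Res. \textbf{15}, 629 (2014).
\bibitem{Karger1993} D.~R. Karger, Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm, in \emph{Proc. 4th ACM-SIAM Symposium on Discrete Algorithms} (1993), p.~21.
\bibitem{Kay2009} A.~Kay, D.~Kaszlikowski, and R.~Ramanathan, Optimal cloning and singlet monogamy, Phys. Rev. Lett. \textbf{103}, 050501 (2009).
\bibitem{Hoeffding1963} W.~Hoeffding, Probability inequalities for sums of bounded random variables, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{Guehne2010} O.~G\"uhne and M.~Seevinck, Separability criteria for genuine multiparticle entanglement, New J. Phys. \textbf{12}, 053002 (2010).
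\bibitem{Roberts1966} S.~W. Roberts, A comparison of some control chart procedures, Technometrics \textbf{8}, 411 (1966).
\bibitem{Helstrom1976} C.~W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).
\end{thebibliography}

\onecolumngrid
\newpage

\begin{center}
{\large\bf Supplemental Material}
\end{center}

This Supplemental Material contains the proofs.
Appendix~A describes the fidelity estimates of the certification stage.
In Appendix~B, we relate GHZ fidelities to the statistics in the computational basis and derive the monogamy relation.
Both are used in Appendix~C, where we analyze the search and prove the main theorem.
Appendix~D gives the matching lower bound, and Appendix~E treats unknown phases and bit flips.
Throughout, $0<\eps\le1/2$ and $0<\delta\le1/2$, and $\log$ has base two.

\section{Appendix A: Fidelity estimation from random settings}

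We first turn the decomposition of Ref.~\cite{Weinbrenner2024} into a single-round estimator by sampling its terms, as in direct fidelity estimation \cite{Flammia2011}.
Let $\theta_k=k\pi/N$, and set $b_\ell(k)=2\cos(\ell\theta_k)$ for $\ell<N$ and $b_N(k)=\cos(N\theta_k)$.
In each round, a fair coin selects one of two measurements.
\begin{itemize}
\item The parties measure $\sigma_z^{\otimes N}$.
We set $Y_I=1$ if all outcomes in $I$ agree, and $Y_I=0$ otherwise.
\item The parties measure $\mathcal{M}_k^{\otimes N}$ for a uniformly random $k\in\{0,\dots,N-1\}$, with outcomes $o_j=\pm1$.
We set $Y_I=b_{|I|}(k)\prod_{j\in I}o_j$.
\end{itemize}
The measurement does not depend on $I$.
Let $\hat F_I$ be the mean of $Y_I$ over $m$ rounds.

\begin{lemma}\label{lem:estimate}
For every $I$ with $|I|\ge2$, we have $\Pr\big[\,|\hat F_I-F_I|\ge\eps/2\,\big]\le2e^{-m\eps^2/32}$.
\end{lemma}

\begin{proof}
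Let $\ell=|I|$ and write $G_I=(\mathcal{D}+\mathcal{A})/2$, with $\mathcal{D}=\ketbra{0}{0}^{\otimes\ell}+\ketbra{1}{1}^{\otimes\ell}$ and $\mathcal{A}=\ketbra{0}{1}^{\otimes\ell}+\ketbra{1}{0}^{\otimes\ell}$.
For the first measurement, $Y_I$ has mean $\Tr(\mathcal{D}\varrho_I)$.
For the second, we use $\mathcal{M}_k=e^{-i\theta_k}\ketbra{0}{1}+e^{i\theta_k}\ketbra{1}{0}$.
A term of $\mathcal{M}_k^{\otimes\ell}$ with $a$ factors $\ketbra{0}{1}$ has the coefficient $e^{i\theta_k(\ell-2a)}$, and
\begin{equation}
\frac1N\sum_{k=0}^{N-1}2\cos(\ell\theta_k)\,e^{i\theta_k(\ell-2a)}
=\frac1N\sum_{k=0}^{N-1}e^{2\pi ik(\ell-a)/N}+\frac1N\sum_{k=0}^{N-1}e^{-2\pi ika/N}.
\end{equation}
This vanishes for $0<a<\ell$.
For $a\in\{0,\ell\}$, it equals $1$ if $\ell<N$ and $2$ if $\ell=N$.
Hence $\frac1N\sum_kb_\ell(k)\mathcal{M}_k^{\otimes\ell}=\mathcal{A}$, and $\EE Y_I=F_I$.
By Hoeffding's inequality \cite{Hoeffding1963}, the mean of $m$ independent variables in $[-2,2]$ deviates from its expectation by $x$ or more with probability at most $2e^{-mx^2/8}$.
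We take $x=\eps/2$.
\end{proof}

\section{Appendix B: Monogamy of GHZ fidelities}

Let $p(z)=\bra{z}\varrho\ket{z}$ for $z\in\{0,1\}^N$.
We denote by $\Gamma_I$ the set of strings that are constant on $I$, and we put $D_I=\sum_{z\in\Gamma_I}p(z)$.
For a given $I$, let $\bar z$ be the string $z$ with all bits in $I$ flipped.
This divides $\Gamma_I$ into pairs $\{z,\bar z\}$, which have the following property:
\begin{equation}\label{eq:complement}
\text{for $i\in I$ and $j\notin I$, exactly one of $z$ and $\bar z$ has equal bits at $i$ and $j$.}
\end{equation}
The operator $G_I$, extended by the identity, is the sum over all pairs of the projectors onto $(\ket{z}+\ket{\bar z})/\sqrt2$.
Positivity of $\varrho$ gives $|\bra{z}\varrho\ket{\bar z}|\le\sqrt{p(z)p(\bar z)}$, a standard tool in entanglement criteria \cite{Guehne2010}.
Therefore
\begin{equation}\label{eq:positivity}
2F_I\le D_I+2\sum_{\{z,\bar z\}}\sqrt{p(z)p(\bar z)}=\sum_{\{z,\bar z\}}\Big(\sqrt{p(z)}+\sqrt{p(\bar z)}\Big)^2\le2D_I .
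\end{equation}
We will use this bound mostly in the following form.

\begin{lemma}\label{lem:pairs}
Let $s$ be a positive function on $\Gamma_I$ with $s(z)+s(\bar z)\le c$ for all $z\in\Gamma_I$.
Then
\begin{equation}
\sum_{z\in\Gamma_I}\frac{p(z)}{s(z)}\ge\frac{2F_I}{c}.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $\big(\sqrt{p(z)}+\sqrt{p(\bar z)}\big)^2\le c\,[p(z)/s(z)+p(\bar z)/s(\bar z)]$.
We sum over all pairs and apply Eq.~\eqref{eq:positivity}.
\end{proof}

As a first application, we count the heavy sets.

\begin{theorem}\label{thm:monogamy}
Let $\varrho$ be any state of $N$ qubits.
\begin{itemize}
\item[(a)] If $I_1,\dots,I_K$ contain a common qubit and none of them contains another, then $\sum_k(2F_{I_k}-1)\le1$.
\item[(b)] Each qubit belongs to at most $5/(4\eps^2)$ heavy sets.
In total, there are at most $N/\eps^2$ heavy sets.
\end{itemize}
\end{theorem}

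\begin{proof}
(a) Let $i$ be the common qubit, and let $d(z)$ be the number of indices $l$ with $z\in\Gamma_{I_l}$.
Fix $k$ and a pair $\{z,\bar z\}$ in $\Gamma_{I_k}$.
For $l\neq k$, the set $I_l$ contains $i$ and some $j\notin I_k$.
By Eq.~\eqref{eq:complement}, at most one of $z,\bar z$ lies in $\Gamma_{I_l}$.
Thus $d(z)+d(\bar z)\le K+1$, and Lemma~\ref{lem:pairs} with $s=d$ yields
\begin{equation}
\sum_{k=1}^K\frac{2F_{I_k}}{K+1}\le\sum_{k=1}^K\sum_{z\in\Gamma_{I_k}}\frac{p(z)}{d(z)}=\sum_{z:\,d(z)>0}p(z)\le1 .
\end{equation}

(b) Consider a chain $I_1\subsetneq\dots\subsetneq I_h$ of heavy sets and put $v_k=1-D_{I_k}+2\eps$.
Since $I_k$ is heavy and $F_{I_k}\le D_{I_k}\le 1$, we have $2\eps\le v_k\le2F_{I_k}-D_{I_k}\le1$.
For $k<h$, we have $\Gamma_{I_{k+1}}\subseteq\Gamma_{I_k}$, and by Eq.~\eqref{eq:complement} each pair in $\Gamma_{I_k}$ has a member outside $\Gamma_{I_{k+1}}$.
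Select one such member from each pair.
The selected strings have total probability at most $D_{I_k}-D_{I_{k+1}}=v_{k+1}-v_k$, and their partners have total probability at most one.
Equation~\eqref{eq:positivity} and the Cauchy-Schwarz inequality give
\begin{equation}
v_k\le2\sum_{\{z,\bar z\}}\sqrt{p(z)p(\bar z)}\le2\sqrt{v_{k+1}-v_k}.
\end{equation}
So $v_{k+1}\ge v_k+v_k^2/4$, which implies $1/v_k-1/v_{k+1}\ge1/(4+v_k)\ge1/5$.
Summing over $k$, we find $(h-1)/5\le1/(2\eps)-1$, and hence $h\le5/(2\eps)$.

Now sort the heavy sets containing a qubit $i$ by the length of the longest chain of such sets that ends in them.
There are at most $5/(2\eps)$ classes.
Within a class no set contains another, so by (a) a class has at most $1/(2\eps)$ members.
This proves the first claim.
As every heavy set has at least two qubits, their total number is at most $5N/(8\eps^2)$.
\end{proof}

\section{Appendix C: Analysis of the search}

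Let $\eta=\eps/2$ and $S_i(z)=\{j:z_j=z_i\}$.
A run with root $i$ and starting time $t_0$ is a sequence of sets with $T_{t_0}=[N]$.
For $t>t_0$, we have $T_t=T_{t-1}\cap S_i(z^{(t)})$ with probability $\eta$, and $T_t=T_{t-1}$ otherwise.

We fix a heavy set $I$ and a root $i\in I$, and we measure the progress of a run by the potential
\begin{equation}
\varphi(T)=\begin{cases}1/(|T\setminus I|+\eta)&\text{if }T\supseteq I,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
It is used only in the analysis.
If the current set is $T\supsetneq I$ and the next string is $z$, then the potential, averaged over the coin, is multiplied by
\begin{equation}
L_T(z)=1-\eta+\eta\,\frac{\varphi(T\cap S_i(z))}{\varphi(T)} .
\end{equation}
All runs share their data, so it is not enough that this factor is large on average.
To control unfavorable data, we bound the mean of its inverse.

\begin{lemma}\label{lem:step}
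For every $T\supsetneq I$, we have $\sum_zp(z)/L_T(z)\le1-\eps^2/3$.
\end{lemma}

\begin{proof}
If $z\notin\Gamma_I$, then $S_i(z)$ does not contain $I$, and $L_T(z)=1-\eta$.
For $z\in\Gamma_I$, let $u=|T\setminus I|\ge1$ and $u(z)=|(T\setminus I)\cap S_i(z)|$, and define
\begin{equation}
r(z)=\frac{u(z)+\eta}{u+\eta},\qquad s(z)=\eta+(1-\eta)\,r(z).
\end{equation}
Then $L_T(z)=s(z)/r(z)$, which can be rewritten as
\begin{equation}
\frac{1}{L_T(z)}=\frac{1}{1-\eta}\left(1-\frac{\eta}{s(z)}\right).
\end{equation}
Equation~\eqref{eq:complement} gives $u(z)+u(\bar z)=u$.
It follows that $r(z)+r(\bar z)=(u+2\eta)/(u+\eta)\le1+\eta$, and hence $s(z)+s(\bar z)\le2\eta+1-\eta^2\le1+\eps$.
We apply Lemma~\ref{lem:pairs} with $2F_I\ge1+2\eps$ and obtain
\begin{equation}
\sum_z\frac{p(z)}{L_T(z)}
=\frac{1}{1-\eta}\Big(1-\eta\sum_{z\in\Gamma_I}\frac{p(z)}{s(z)}\Big)
\le\frac{1}{1-\eta}\Big(1-\eta\,\frac{1+2\eps}{1+\eps}\Big)
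=1-\frac{\eta\,\eps}{(1-\eta)(1+\eps)} .
\end{equation}
The claim follows from $\eta=\eps/2$ and $(1-\eta)(1+\eps)\le3/2$.
\end{proof}

Next, we add up the potentials for all starting times.
A similar sum defines the Shiryaev-Roberts statistic in change detection \cite{Roberts1966}.

\begin{lemma}\label{lem:run}
With probability at least $1-N(n+1)e^{-n\eps^2/3}$, the data $z^{(1)},\dots,z^{(n)}$ are such that a run with root $i$ visits $I$ with probability at least $\eta/[N(n+1)]$.
\end{lemma}

\begin{proof}
Every run visits $[N]$, so let $I\neq[N]$.
For given data and $0\le t\le n$, define
\begin{equation}
\mu_t(T)=\sum_{t_0=0}^{t}\Pr[\,T_t=T\mid t_0\,],\qquad
\Psi_t=\sum_{T\supsetneq I}\mu_t(T)\,\varphi(T),
\end{equation}
where the probability refers to the coins.
These quantities depend only on $z^{(1)},\dots,z^{(t)}$.
The term $t_0=t$ contributes $\varphi([N])=\Psi_0$ to $\Psi_t$.
Moreover, $\mu_t$ has total mass $t+1$, and $\varphi(T)\le1$ for $T\supsetneq I$.
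Hence
\begin{equation}\label{eq:psibounds}
1/N\le\Psi_0\le\Psi_t\le t+1 .
\end{equation}
For $t\ge1$, consider the growth factor
\begin{equation}
\Lambda_t=\sum_{T\supsetneq I}\frac{\mu_{t-1}(T)\varphi(T)}{\Psi_{t-1}}\,L_T(z^{(t)}).
\end{equation}
It is a convex combination whose weights are fixed by the earlier strings.
Convexity of $x\mapsto1/x$ and Lemma~\ref{lem:step} give $\EE[\Lambda_t^{-1}\mid z^{(1)},\dots,z^{(t-1)}]\le1-\eps^2/3$.
Thus $\EE\prod_t\Lambda_t^{-1}\le e^{-n\eps^2/3}$, and by Markov's inequality
\begin{equation}\label{eq:markov}
\Pr\Big[\prod_{t=1}^n\Lambda_t\le N(n+1)\Big]\le N(n+1)\,e^{-n\eps^2/3}.
\end{equation}

Now fix data outside this event.
The number $\Psi_{t-1}\Lambda_t$ is the expected potential at time $t$ carried by the runs with $T_{t-1}\supsetneq I$, summed over $t_0\le t-1$.
We split it according to $T_t$.
Since sets only shrink, the case $T_t\supsetneq I$ accounts for all of $\Psi_t$ except the term $t_0=t$.
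The case $T_t=I$ contributes at most $\mu_t(I)/\eta$, and all other cases contribute zero.
Therefore
\begin{equation}
\Psi_{t-1}\Lambda_t\le\Psi_t-\Psi_0+\mu_t(I)/\eta .
\end{equation}
Suppose that $\mu_t(I)\le\eta/N$ for all $t$.
Then $\Psi_{t-1}\Lambda_t\le\Psi_t$ by Eq.~\eqref{eq:psibounds}, so $\prod_t\Lambda_t\le\Psi_n/\Psi_0\le N(n+1)$.
This contradicts the choice of the data.
Hence $\mu_t(I)>\eta/N$ for some $t$.
Finally, $\mu_t(I)/(n+1)$ is the probability that a run with uniformly random $t_0$ has $t_0\le t$ and $T_t=I$.
\end{proof}

In other words, the total potential of the unfinished runs would grow exponentially if none of them reached $I$, while it can only grow linearly.
We can now fix the parameters of the scheme as
\begin{equation}\label{eq:parameters}
n=\left\lceil\frac{6}{\eps^2}\ln\frac{18N^2}{\eps^4\delta}\right\rceil,\qquad
R=\left\lceil\frac{2N(n+1)}{\eps}\ln\frac{3N}{\eps^2\delta}\right\rceil,\qquad
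Q=N^2R,\qquad
m=\left\lceil\frac{32}{\eps^2}\ln\frac{6Q}{\delta}\right\rceil .
\end{equation}
If $2^N\le N/\eps$, we instead skip the search, take all subsets as candidates, and use $Q=2^N$ in the formula for $m$.

\begin{theorem}\label{thm:main}
For every $N$-qubit state, the following holds with probability at least $1-\delta$.
The list $\LL$ contains all sets with $F_I\ge1/2+\eps$, and every $I\in\LL$ satisfies $F_I>1/2$ and $|\hat F_I-F_I|<\eps/2$.
The scheme uses
\begin{equation}
O\big(\eps^{-2}\,[\min\{N,\log(N/\eps)\}+\log(1/\delta)]\big)
\end{equation}
copies, nonadaptive single-qubit measurements, and $O\big(N^4\eps^{-5}\log^3[N/(\eps\delta)]\big)$ arithmetic operations.
\end{theorem}

\begin{proof}
Assume first that $2^N>N/\eps$.
By Theorem~\ref{thm:monogamy}, there are at most $N/\eps^2$ heavy sets, and we fix a root in each of them.
There are three ways to fail.

First, the conclusion of Lemma~\ref{lem:run} may be false for some heavy set.
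As $n+1\le6\eps^{-2}e^{n\eps^2/6}$, this has probability at most $6N^2\eps^{-4}e^{-n\eps^2/6}\le\delta/3$.

Second, the conclusion may hold for all heavy sets, while one of them is missed by all $R$ runs with its root.
The runs are independent given the data, so this has probability at most $N\eps^{-2}e^{-R\eta/[N(n+1)]}\le\delta/3$.

Third, some candidate may have $|\hat F_I-F_I|\ge\eps/2$.
A run visits at most $N$ distinct sets, so there are at most $Q$ candidates.
They are independent of the certification data.
By Lemma~\ref{lem:estimate}, this failure has probability at most $2Qe^{-m\eps^2/32}\le\delta/3$.

If no failure occurs, each heavy set is a candidate with $\hat F_I>(1+\eps)/2$, and each accepted candidate has $F_I>\hat F_I-\eps/2>1/2$.
Equation~\eqref{eq:parameters} gives $n+m=O(\eps^{-2}\log[N/(\eps\delta)])$.
The search takes $O(N^2Rn)$ operations, and the estimates take $O(QNm)$.

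If $2^N\le N/\eps$, only the third failure is possible.
Then $m=O(\eps^{-2}[N+\log(1/\delta)])$, and $O(QNm)$ is within the stated time bound because $Q\le N/\eps$.
\end{proof}

It remains to read off the topology.
Recall that $\hat P$ is the finest partition of $[N]$ in which every member of $\LL$ lies within a block.

\begin{corollary}\label{cor:topology}
With probability at least $1-\delta$, the following holds simultaneously for all partitions $P$ with which $\varrho$ is compatible.
Every block of $\hat P$ is contained in a block of $P$.
If all blocks of $P$ with at least two qubits are heavy, then $\hat P=P$ and these blocks belong to $\LL$.
\end{corollary}

\begin{proof}
Assume the conclusion of Theorem~\ref{thm:main}.
If $I$ meets two blocks of $P$, then $\varrho_I$ is separable across some bipartition of $I$.
The GHZ state has squared Schmidt coefficients $1/2$ across every bipartition, so $F_I\le1/2$ and $I\notin\LL$.
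Thus every member of $\LL$ lies within a block of $P$, which proves the first claim.
All heavy blocks of $P$ belong to $\LL$, which proves the second.
\end{proof}

\section{Appendix D: Lower bound on the number of copies}

We now allow an arbitrary joint measurement on $\nu$ copies.
We encode many independent bits in a network state such that any list obeying Eq.~\eqref{eq:task} reveals all of them.
We then use the following standard product form of Helstrom's bound \cite{Helstrom1976}.

\begin{lemma}\label{lem:helstrom}
Let $\ket{\chi_\pm}$ be unit vectors with $|\braket{\chi_+}{\chi_-}|=\gamma$, and let $\tau\in\{+,-\}^B$ be uniformly random.
Any measurement on $\bigotimes_{b=1}^B\ket{\chi_{\tau_b}}$ returns $\tau$ with probability at most $e^{-B\gamma^2/4}$.
\end{lemma}

\begin{proof}
Let $\chi_\pm$ be the projectors and $W=(\chi_++\chi_-+|\chi_+-\chi_-|)/4$.
Then $W\ge\chi_\pm/2$, so $W^{\otimes B}\ge2^{-B}\bigotimes_b\chi_{\tau_b}$ for every $\tau$.
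A measurement with effects $E_\tau$ therefore succeeds with probability at most $\sum_\tau\Tr(E_\tau W^{\otimes B})=(\Tr W)^B$.
Finally, $\Tr W=(1+\sqrt{1-\gamma^2})/2\le1-\gamma^2/4$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $N\ge4$ and $\delta\le1/16$.
Any procedure that achieves Eq.~\eqref{eq:task} with probability at least $1-\delta$ for all states needs
\begin{equation}
\nu=\Omega\big(\eps^{-2}\,[\min\{N,\log(N/\eps)\}+\log(1/\delta)]\big)
\end{equation}
copies.
Moreover, $\Omega(\eps^{-2}\log(N/\delta))$ copies are needed to find the partition when the state is a product of heavy pure two-qubit states and at most three single qubits.
\end{theorem}

\begin{proof}
We use two families of states.
For the first, let $\ket{\phi}=\cos\vartheta\ket{00}+\sin\vartheta\ket{11}$ with $\sin2\vartheta=2\eps$, which has fidelity $1/2+\eps$.
Form $B=\lfloor N/4\rfloor$ groups of four qubits, and put any remaining qubits in $\ket{0}$.
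Prepare each group in either $\ket{\phi}_{12}\ket{\phi}_{34}$ or $\ket{\phi}_{13}\ket{\phi}_{24}$.
The pair $\{1,2\}$ is heavy in the first case and separable in the second.
So both the partition and any valid list determine all $B$ choices.
The two options have overlap $\cos^4\vartheta+\sin^4\vartheta=1-2\eps^2\ge e^{-4\eps^2}$, and for $\nu$ copies $\gamma^2\ge e^{-8\nu\eps^2}$.
Lemma~\ref{lem:helstrom} requires $B\gamma^2/4\le-\ln(1-\delta)\le2\delta$.
Hence
\begin{equation}\label{eq:lower1}
\nu\ge\frac{1}{8\eps^2}\ln\frac{\lfloor N/4\rfloor}{8\delta}=\Omega\big(\eps^{-2}\log(N/\delta)\big),
\end{equation}
where we used that the logarithm is at least $\ln2$.
This proves the second claim, and also the first one if $\eps>1/4$.

For $\eps\le1/4$, set instead $B=\min\{2^{N-1}-1,\lfloor1/(4\eps)\rfloor\}$.
Choose distinct sets $I_1,\dots,I_B$, each containing qubit $1$ and at least one other qubit, and let $\mathbf{1}_I$ be the indicator string of $I$.
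For $\tau\in\{\pm1\}^B$, define
\begin{equation}
\ket{\psi_\tau}=\alpha\ket{0\cdots0}+c\sum_{b=1}^B\tau_b\ket{\mathbf{1}_{I_b}},\qquad c=2\eps,\qquad\alpha=\sqrt{1-Bc^2}.
\end{equation}
Here $Bc^2\le\eps$, so $\alpha^2\ge1-\eps$ and $\alpha\ge3/4$.
The fidelity $F_{I_b}$ is the sum of $|\psi_\tau(z)+\psi_\tau(\bar z)|^2/2$ over the pairs in $\Gamma_{I_b}$.
The pair $\{0\cdots0,\mathbf{1}_{I_b}\}$ contributes $(\alpha+\tau_bc)^2/2$.
In every other pair, the string with $z_1=0$ has zero amplitude, so these pairs contribute at most $(B-1)c^2/2$ in total.
Consequently,
\begin{equation}
F_{I_b}\le\frac12-\alpha c<\frac12\quad\text{if }\tau_b=-1,\qquad
F_{I_b}\ge\frac{\alpha^2}{2}+\alpha c\ge\frac12+\eps\quad\text{if }\tau_b=+1,
\end{equation}
and any valid list determines $\tau$.

To obtain a product encoding, we identify the $B+1$ basis vectors in $\ket{\psi_\tau}$ with optical modes.
The product of coherent states with amplitudes $\sqrt\lambda\,(\alpha,\tau_1c,\dots,\tau_Bc)$ equals $e^{-\lambda/2}\sum_{l\ge0}\sqrt{\lambda^l/l!}\,\ket{\psi_\tau}^{\otimes l}$.
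Measuring the total photon number thus produces $l$ copies of $\ket{\psi_\tau}$, where $l$ is Poisson distributed with mean $\lambda$.
We take $\lambda=4\nu$, noting that $\nu\ge1$ by Eq.~\eqref{eq:lower1}.
Chebyshev's inequality gives $l\ge\nu$ with probability at least $5/9$.
The procedure then recovers $\tau$ from the coherent states with probability at least $\frac59\cdot\frac{15}{16}>\frac12$.

On the other hand, the first mode does not depend on $\tau$, and mode $b$ has amplitude $\pm4\eps\sqrt\nu$.
Lemma~\ref{lem:helstrom} applies with $\gamma^2=e^{-64\nu\eps^2}$ and requires $B\gamma^2\le4\ln2<3$.
Therefore
\begin{equation}\label{eq:lower2}
\nu\ge\frac{1}{64\eps^2}\ln\frac B3\ge\frac{\min\{N\ln2,\ln(1/\eps)\}-\ln24}{64\eps^2}.
\end{equation}
We add a sufficiently large constant multiple of Eq.~\eqref{eq:lower1} to absorb the term $\ln24$.
The first claim follows, since $\min\{N,\log(N/\eps)\}\le\log N+\min\{N,\log(1/\eps)\}$.
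\end{proof}

\section{Appendix E: Unknown phases and bit flips}

A source may deliver a GHZ state in a form that the users do not know.
Let $F_I^*$ be the largest fidelity of $\varrho_I$ with a state $(\ket{x}+e^{i\omega}\ket{x^c})/\sqrt2$, where $x\in\{0,1\}^I$, $x^c$ is its bitwise complement, and $\omega$ is real.
These states are locally equivalent to $\ket{\GHZ_I}$, so $F_I^*>1/2$ still certifies genuine multipartite entanglement.

\begin{corollary}
With $F_I^*$ in place of $F_I$, the task in Eq.~\eqref{eq:task} can be solved in polynomial time from nonadaptive single-qubit Pauli measurements on $O(\eps^{-2}\log[N/(\eps\delta)])$ copies.
\end{corollary}

\begin{proof}
Define heavy sets through $F_I^*$ and fix an optimal pattern $x$ for each of them.
Let $\Gamma_I$ now consist of the strings whose restriction to $I$ is $x$ or $x^c$.
Equation~\eqref{eq:positivity} and Lemma~\ref{lem:pairs} hold for $F_I^*$, since they use only absolute values of matrix elements.
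In particular, $D_I>1/2$ for every heavy set.

The proof of Theorem~\ref{thm:monogamy} uses two further facts, and both remain true.
First, if $J$ contains $i\in I$ and $j\notin I$, then at most one string of each pair in $\Gamma_I$ lies in $\Gamma_J$.
Indeed, $z_i\oplus z_j$ is constant on $\Gamma_J$ and differs within the pair.
Second, heavy sets $I\subset J$ satisfy $\Gamma_J\subseteq\Gamma_I$.
Here the two events intersect because both have probability above $1/2$, so their patterns agree on $I$ up to complement.
Hence there are again at most $N/\eps^2$ heavy sets.

Measure $\sigma_z^{\otimes N}$ on $q=\lceil\log[N/(\eps^2\delta)]\rceil$ additional copies, and call the outcomes reference strings.
With probability at least $1-\delta$, each heavy set $I$ has a reference string $y\in\Gamma_I$.
For every reference string $y$, perform the search on the data $z^{(t)}\oplus y$.
If $y\in\Gamma_I$, this maps $\Gamma_I$ to the strings that are constant on $I$, so Lemmas~\ref{lem:step} and \ref{lem:run} apply.
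As in Theorem~\ref{thm:main}, except with a further probability $2\delta/3$, every heavy set appears with such a $y$ among at most $qQ$ candidates $(I,y)$.

For a candidate $(I,y)$, let $x$ be the restriction of $y$ to $I$.
The fidelity for this pattern, maximized over $\omega$, is $D/2+|C|$.
Here $D$ is the probability of finding $x$ or $x^c$ on $I$, and $C=\Tr(\ketbra{x}{x^c}\varrho_I)$.
We estimate $D$ from fresh $\sigma_z^{\otimes N}$ rounds.
In further rounds, each qubit is measured independently in $\sigma_x$ or $\sigma_y$ with equal probability, with outcome $o_j=\pm1$.
Put $w_j=o_j$ for $\sigma_x$ and $w_j=i(-1)^{x_j}o_j$ for $\sigma_y$.
Since $[\sigma_x+i(-1)^{x_j}\sigma_y]/2=\ketbra{x_j}{1-x_j}$, the product $\prod_{j\in I}w_j$ has mean $C$, and its modulus is one.
We apply Hoeffding's inequality to $D$ and to the real and imaginary parts of $C$.
Then $O(\eps^{-2}\log(qQ/\delta))$ rounds determine $D/2+|C|$ with an error below $\eps/2$ for all candidates, except with probability $\delta/3$.
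We accept $I$ if one of its estimates exceeds $(1+\eps)/2$.
The total error probability is at most $2\delta$, and replacing $\delta$ by $\delta/2$ completes the proof.
\end{proof}

\end{document}
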